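\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Word averages and pinching]{On word averages of positive operators and the pinching refinement of the BMV theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A63, 46L10, 15A45}
\keywords{BMV theorem, pinching, trace inequalities, Brown measure, finite von Neumann algebras}

\begin{abstract}
Let $A,B$ be self-adjoint elements of a tracial von Neumann algebra $(\M,\tau)$, and let $E_A(B)$ be the pinching of $B$ onto the commutant of $A$. We construct a positive measure $\nu$ on the plane such that the average trace of the words with $n$ letters $A$ and $m\geq2$ letters $B$ equals
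\[
\tau(A^nE_A(B)^m)+m(m-1)\int a^nb^{m-2}\,d\nu(a,b).
\]
Three applications are given. First, for positive $A,B$ the word average is at least $\tau(A^nE_A(B)^m)$, with equality only if $A$ and $B$ commute. For matrices this inequality is Conjecture 5.1 of Dinh \cite{Di}, a strengthening of the Bessis--Moussa--Villani (BMV) theorem. Second, we bound the gap from both sides, independently of the dimension. Third, we identify the singular part of the BMV measure in any tracial von Neumann algebra and give explicit two-sided bounds for Stahl's density.
\end{abstract}

\maketitle

\section{Introduction}

How small can the average trace of the words in two positive matrices be? Write $\W_{n,m}(A,B)$ for the average of the normalized traces of the $\binom{n+m}{m}$ words with $n$ letters $A$ and $m$ letters $B$. A single word can have negative trace \cite{JH}. Nevertheless,
\begin{equation}\label{eq:bmv}
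\W_{n,m}(A,B)\geq0\qquad(A,B\geq0).
\end{equation}
Lieb and Seiringer \cite{LS} showed that \eqref{eq:bmv} is equivalent to the conjecture of Bessis, Moussa and Villani \cite{BMV}, which says that $t\mapsto{\rm Tr}\,e^{B-tA}$ is the Laplace transform of a positive measure whenever $A\geq0$ and $B=B^*$. That conjecture was proved by Stahl \cite{St}; see also \cite{Er}. Stahl wrote the measure as a sum of atoms at the eigenvalues of $A$ and a nonnegative density.

Hein\"avaara \cite{He} later attached to every pair of Hermitian matrices a positive measure on the plane, the tracial joint spectral measure, which encodes the traces of functions of $xA+yB$. Its continuous part is expressed through the imaginary parts of the eigenvalues of a matrix pencil, and its positivity implies Stahl's theorem.

One would like to replace the zero in \eqref{eq:bmv} by a quantity that is exact for commuting matrices. The trace of the clustered word $A^nB^m$ had been proposed as an upper bound, but this bound is false. In his analysis of the failure, Dinh \cite[Conjecture 5.1]{Di} conjectured the lower bound
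\begin{equation}\label{eq:dinh}
\W_{n,m}(A,B)\geq\W_{n,m}(A,E_A(B))\qquad(A,B\geq0).
\end{equation}
Here $E_A(B)=\sum_iP_iBP_i$, where the $P_i$ are the spectral projections of $A$. The right side is the normalized trace of $A^nE_A(B)^m$, so \eqref{eq:dinh} implies \eqref{eq:bmv}. The cases $m\leq2$ are elementary. We know of no earlier proof of the general case.

We compute the difference of the two sides of \eqref{eq:dinh}, and we do so in an arbitrary von Neumann algebra $\M$ with a faithful normal tracial state $\tau$. In this setting $E_A$ is the $\tau$-preserving conditional expectation onto $\{A\}'\cap\M$. Put
\[
G_{n,m}=\W_{n,m}(A,B)-\tau(A^nE_A(B)^m),
\]
and let $I_A$ be the smallest interval containing the spectrum of $A$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $A,B\in\M$ be self-adjoint and let $D=E_A(B)$. There is a unique finite positive measure $\nu$ on $I_A\times I_B$ with the following properties.
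\begin{enumerate}
\item For all $n\geq0$ and $m\geq2$,
\[
G_{n,m}=m(m-1)\int a^nb^{m-2}\,d\nu(a,b).
\]
\item For all $f\in C^2(\R)$ and $x,y\in\R$,
\[
\tau(f(xA+yB))-\tau(f(xA+yD))=y^2\int f''(xa+yb)\,d\nu(a,b).
\]
\item The mass of $\nu$ is $\frac12\|B-D\|_2^2$, and both marginals of $\nu$ are absolutely continuous.
\item If $A$ has finite spectrum, then $\nu$ has the density
\[
\rho(a,b)=\frac1{2\pi}\int_\C|\im\lambda|\,d\mu_{(A-a)^{-1}(B-b)}(\lambda),
\]
where $\mu_X$ is the Brown measure of $X$.
\end{enumerate}
\end{thm}

For a matrix $X$, the measure $\mu_X$ is the normalized counting measure of the eigenvalues. The first application settles Dinh's conjecture and determines the cases of equality.

\begin{thm}\label{thm:dinh}
Let $A,B\in\M$ be positive. Then
\[
\W_{n,m}(A,B)\geq\tau(A^nE_A(B)^m)\qquad(n,m\geq0).
\]
Equality always holds for $m\leq1$. For any given $n\geq0$ and $m\geq2$, it holds if and only if $AB=BA$.
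\end{thm}

The second application controls every gap by the quadratic gap $G_{n,2}$, which is given explicitly in Lemma \ref{lem:low}.

\begin{thm}\label{thm:gap}
Let $A,B\in\M$ be positive, $I_B=[\beta_0,\beta_1]$, $n\geq0$ and $m\geq2$. Then
\begin{equation}\label{eq:twosided}
\binom m2\beta_0^{m-2}G_{n,2}\leq G_{n,m}\leq\binom m2\beta_1^{m-2}G_{n,2},
\end{equation}
and the constant $\binom m2$ is optimal on both sides. If $n\geq1$ and $\|A\|\leq1$, then also
\begin{equation}\label{eq:stable}
G_{n,m}\geq(m-1)G_{n,2}^{m/2}\geq\frac{m-1}{(n+1)^{m/2}}\,\big\|[A^{n/2},B]\big\|_2^m .
\end{equation}
\end{thm}

The third application concerns the BMV measure itself.

\begin{thm}\label{thm:laplace}
Let $A,B\in\M$ be self-adjoint, $D=E_A(B)$ and $I_B=[\beta_0,\beta_1]$. There is a nonnegative function $w\in L^1(I_A)$ such that
\[
\tau(e^{B-tA})=\tau(e^De^{-tA})+\int_{I_A}e^{-ta}w(a)\,da\qquad(t\in\R).
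\]
If $A=\sum_ia_iP_i$ has finite spectrum, then $e^{\beta_0}w_0\leq w\leq e^{\beta_1}w_0$ almost everywhere, where
\begin{equation}\label{eq:w0}
w_0(a)=\sum_{a_i<a<a_j}\frac{\|P_iBP_j\|_2^2}{a_j-a_i}.
\end{equation}
\end{thm}

For matrices, the first assertion of Theorem \ref{thm:laplace} is Stahl's theorem.

The idea of representing traces by a planar density built from non-real eigenvalues of a pencil is Hein\"avaara's. Our $\rho$ is the counterpart of his density when rays from the origin are replaced by vertical lines. It is this choice that brings in $E_A(B)$. We derive the formula by Fourier inversion away from the vertical lines over the spectrum of $A$. We then show that subtracting the pinched pair leaves nothing on those lines. The proof does not use the theorems of \cite{St,He} or any approximation of $\M$ by matrices.

Section 2 collects definitions and preliminary lemmas. Section 3 contains the proof of the main theorem, followed by those of Theorems \ref{thm:dinh} and \ref{thm:gap}. In Section 4 we prove Theorem \ref{thm:laplace} and show that $E_A$ cannot be replaced by an arbitrary pinching that fixes $A$.

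\emph{Notation}. We write $\|X\|_2=\tau(X^*X)^{1/2}$, $\im X=(X-X^*)/2i$ and $t_+=\max(t,0)$. The spectrum of $X$ is $\spec X$. For a test function $\varphi$ and a finite measure $\sigma$ on $\R^k$,
\[
\widehat\varphi(\xi)=\int e^{-i\xi\cdot t}\varphi(t)\,dt,\qquad
\check\sigma(\xi)=\int e^{i\xi\cdot t}\,d\sigma(t).
\]
From now on $A,B\in\M$ are self-adjoint, $D=E_A(B)$ and $C=B-D$.

\section{Definitions and preliminary lemmas}

\begin{defn}
The \emph{word averages} of $A$ and $B$ are the numbers $\W_{n,m}(A,B)$ determined by
\[
\tau\big((xA+yB)^p\big)=\sum_{n+m=p}\binom pm\W_{n,m}(A,B)\,x^ny^m\qquad(p\geq0).
\]
\end{defn}

Since $D$ commutes with $A$, we have $\W_{n,m}(A,D)=\tau(A^nD^m)$.

\begin{prop}[\cite{FK,Br}; see also \cite{HS}]\label{prop:brown}
For $X\in\M$ put $L(X)=\tau(\log|X|)\in[-\infty,\infty)$.
\begin{enumerate}
\item $L(XY)=L(X)+L(Y)$ for all $X,Y\in\M$.
\item There is a unique probability measure $\mu_X$ on $\spec X$, the Brown measure of $X$, such that
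\[
L(X-z)=\int\log|\lambda-z|\,d\mu_X(\lambda)\qquad(z\in\C).
\]
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:log}
Uniformly for $X$ in a bounded subset of $\M$,
\[
\lim_{R\to\infty}\int_{-R}^R\big(L(X-s)-\log|s|\big)\,ds=\pi\int|\im\lambda|\,d\mu_X(\lambda).
\]
\end{lem}

\begin{proof}
Let $\lambda=p+iq$ with $|\lambda|\leq K$, and let $R\geq2K$. Then
\[
\int_{-R}^R\log\frac{|\lambda-s|}{|p-s|}\,ds
=\frac12\int_{-R}^R\log\Big(1+\frac{q^2}{(s-p)^2}\Big)ds=\pi|q|+O(K^2/R)
\]
and
\[
\int_{-R}^R\log\frac{|p-s|}{|s|}\,ds=\int_0^{|p|}\log\frac{R+u}{R-u}\,du=O(K^2/R).
\]
Add these identities and integrate against $\mu_X$.
\end{proof}

\begin{lem}\label{lem:fourier}
Let $\sigma$ be a compactly supported finite signed measure on $\R$ with $\sigma(\R)=0$, and let $\psi\in C_c^\infty(\R)$. Then
\[
\iint\log|t-c|\,\psi(c)\,dc\,d\sigma(t)=-\frac12\int\frac{\check\sigma(y)\widehat\psi(y)}{|y|}\,dy.
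\]
\end{lem}

\begin{proof}
Put $g(t)=\int\log|t-c|\,\psi(c)\,dc$. Its derivative is $\pi$ times the Hilbert transform of $\psi$, so it has Fourier transform $-i\pi\sgn(y)\widehat\psi(y)$. Hence
\[
g(t)-g(0)=-\frac12\int\frac{e^{iyt}-1}{|y|}\,\widehat\psi(y)\,dy.
\]
Now integrate against $\sigma$.
\end{proof}

\begin{lem}\label{lem:eta}
The function $\eta(t)=\tau((t-B)_+)-\tau((t-D)_+)$ vanishes outside $I_B$, and
\[
\tau(f(B))-\tau(f(D))=\int f''(t)\eta(t)\,dt\qquad(f\in C^2(\R)).
\]
\end{lem}

\begin{proof}
We have $\spec D\subseteq I_B=[\beta_0,\beta_1]$ and $\tau(D)=\tau(B)$, which gives the first claim. For the second, substitute $B$ and $D$ for $h$ in Taylor's formula
\[
f(h)=f(\beta_1)+f'(\beta_1)(h-\beta_1)+\int_{\beta_0}^{\beta_1}(t-h)_+f''(t)\,dt\qquad(h\in I_B)
\]
and subtract the traces.
\end{proof}

\begin{lem}\label{lem:low}
For every $n\geq0$ we have $G_{n,0}=G_{n,1}=0$ and
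\[
G_{n,2}=\frac1{n+1}\sum_{j=0}^n\tau(A^jCA^{n-j}C).
\]
\end{lem}

\begin{proof}
The element $C$ is orthogonal to $\{A\}'\cap\M$. So $G_{n,1}=\tau(A^nC)=0$, and $G_{n,0}=0$ is trivial. Cyclicity of the trace gives
\[
\W_{n,2}(A,B)=\frac1{n+1}\sum_{j=0}^n\tau(A^jBA^{n-j}B).
\]
Substitute $B=D+C$. Every mixed term equals $\tau(A^nDC)=0$.
\end{proof}

The next lemma is the standard averaging principle of first order perturbation theory.

\begin{lem}\label{lem:average}
Suppose that $A$ has finite spectrum. For every $y\in\R$,
\[
\lim_{x\to\pm\infty}\Big(\tau(e^{i(xA+yB)})-\tau(e^{i(xA+yD)})\Big)=0.
\]
\end{lem}

\begin{proof}
Write $A=\sum_ja_jP_j$ with distinct $a_j$. The element
\[
Y=\sum_{j\neq k}\frac{P_jBP_k}{a_j-a_k}
\]
is skew-adjoint and satisfies $[A,Y]=C$. For the unitary $U=e^{(y/x)Y}$ we get
\[
U(xA+yB)U^*=xA+y[Y,A]+yB+O(|x|^{-1})=xA+yD+O(|x|^{-1})
\]
in operator norm. The lemma follows because $\|e^{iH}-e^{iK}\|\leq\|H-K\|$ for self-adjoint $H,K$.
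\end{proof}

\section{Main theorem}

In Lemmas \ref{lem:rho}--\ref{lem:finite} we assume that $\spec A=\{a_1<\dots<a_N\}$. On the open set $\Omega=(\R\setminus\spec A)\times\R$ define
\[
X_{a,b}=(A-a)^{-1}(B-b),\qquad
\rho(a,b)=\frac1{2\pi}\int|\im\lambda|\,d\mu_{X_{a,b}}(\lambda).
\]
The function $L$ is upper semicontinuous in norm, so Lemma \ref{lem:log} shows that $\rho$ is Borel.

\begin{lem}\label{lem:rho}
The function $\rho$ vanishes outside $I_A\times I_B$, and
\[
\rho(a,b)\leq\frac{\|B\|}{2\pi\sqrt{(a-a_j)(a_{j+1}-a)}}\qquad(a_j<a<a_{j+1}).
\]
In particular, $\rho\in L^1(\R^2)$.
\end{lem}

\begin{proof}
Put $S=|A-a|^{1/2}$, $J=\sgn(A-a)$ and $H=S^{-1}(B-b)S^{-1}$. Then $SX_{a,b}S^{-1}=JH$, so $\mu_{X_{a,b}}$ is supported in $\spec(JH)$.

If $a\notin I_A$, then $J=\pm1$ and $JH$ is self-adjoint. If $b\notin I_B$, then one of $\pm H$ is positive and invertible, and $JH$ is similar to the self-adjoint element $\pm|H|^{1/2}J|H|^{1/2}$. In both cases $\rho(a,b)=0$.

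Let $a_j<a<a_{j+1}$, $P=(1+J)/2$ and $Q=1-P$. Then $\im(JH)=-i(PHQ-QHP)$. Since $P$ and $Q$ commute with $S$,
\[
\|\im(JH)\|=\|PHQ\|=\|S^{-1}PBQS^{-1}\|\leq\frac{\|B\|}{\sqrt{(a_{j+1}-a)(a-a_j)}}.
\]
Every $\lambda\in\spec(JH)$ lies in the closure of the numerical range of $JH$, and therefore $|\im\lambda|\leq\|\im(JH)\|$.
\end{proof}

Consider the function
\begin{equation}\label{eq:F}
F(x,y)=\frac{\tau(e^{i(xA+yB)})-\tau(e^{i(xA+yD)})}{(iy)^2}
=\sum_{n\geq0,\,m\geq2}\frac{(ix)^n(iy)^{m-2}}{n!\,m!}\,G_{n,m}.
\end{equation}
The second equality follows from Lemma \ref{lem:low} and shows that $F$ is entire. For real $x,y$, Duhamel's formula gives $\|\partial_y^2e^{i(xA+yB)}\|\leq\|B\|^2$, and likewise for $D$. So $|F|\leq\|B\|^2$ on $\R^2$ by Taylor's formula. Hence
\[
T(\varphi)=\frac1{4\pi^2}\iint F(x,y)\widehat\varphi(x,y)\,dx\,dy
\]
defines a tempered distribution $T$ with $\check T=F$. Our aim is to prove that $T=\rho$. The following lemma is the analogue of the density formula in \cite{He}.

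\begin{lem}\label{lem:away}
$T(\varphi)=\iint\rho\varphi\,da\,db$ for every $\varphi\in C_c^\infty(\Omega)$.
\end{lem}

\begin{proof}
For $s\in\R$, let $\sigma_s$ be the spectral distribution of $B-sA$ minus that of $D-sA$, both taken with respect to $\tau$. Then $\sigma_s(\R)=0$ and
\begin{equation}\label{eq:sigma}
\check\sigma_s(y)=-y^2F(-sy,y).
\end{equation}
Put
\[
u_s(c)=\int\log|t-c|\,d\sigma_s(t)=L(B-sA-c)-L(D-sA-c).
\]
Each term on the right is locally integrable in $c$, locally uniformly in $s$. This justifies the uses of Fubini's theorem below.

Let $(a,b)\in\Omega$ and $X^0_{a,b}=(A-a)^{-1}(D-b)$. We have
\[
B-sA-(b-sa)=(A-a)(X_{a,b}-s),
\]
and the same identity holds with $D$ and $X^0_{a,b}$. By Proposition \ref{prop:brown}(1),
\[
u_s(b-sa)=L(X_{a,b}-s)-L(X^0_{a,b}-s)
\]
for almost every $s$. The element $X^0_{a,b}$ is self-adjoint, because $D$ commutes with $A$. Thus Lemma \ref{lem:log} gives
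\[
\lim_{R\to\infty}\int_{-R}^Ru_s(b-sa)\,ds=2\pi^2\rho(a,b),
\]
uniformly on the support of $\varphi$. With $\varphi_s(c)=\int\varphi(a,c+sa)\,da$, it follows that
\begin{equation}\label{eq:back}
2\pi^2\iint\rho\varphi\,da\,db=\lim_{R\to\infty}\int_{-R}^R\int u_s(c)\varphi_s(c)\,dc\,ds.
\end{equation}

Now $\widehat{\varphi_s}(y)=\widehat\varphi(-sy,y)$. By Lemma \ref{lem:fourier} and \eqref{eq:sigma},
\[
\int u_s(c)\varphi_s(c)\,dc=\frac12\int|y|\,F(-sy,y)\,\widehat\varphi(-sy,y)\,dy.
\]
After the substitution $x=-sy$, the right side of \eqref{eq:back} becomes
\[
\lim_{R\to\infty}\frac12\iint_{|x|\leq R|y|}F(x,y)\widehat\varphi(x,y)\,dx\,dy.
\]
Since $F$ is bounded and $\widehat\varphi$ is integrable, this limit is $2\pi^2T(\varphi)$.
\end{proof}

It remains to exclude a contribution from the lines $a=a_j$. This is the step that needs $D$ to be the pinching of $B$.

\begin{lem}\label{lem:finite}
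$F(x,y)=\iint e^{i(xa+yb)}\rho(a,b)\,da\,db$ for all $x,y\in\R$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:rho} and \ref{lem:away}, $T-\rho$ is a tempered distribution supported in $\spec A\times\R$. A tempered distribution has finite order, say less than $k$. Let $p(a)=\prod_j(a-a_j)$. All derivatives of $p(a)^k$ of order less than $k$ vanish on the support of $T-\rho$, so $p(a)^k(T-\rho)=0$ by \cite[Theorem 2.3.3]{Ho}. Hence the smooth function $Z=F-\check\rho$ satisfies
\[
p(-i\partial_x)^kZ=0.
\]
Fix $y\neq0$. Solving this ordinary differential equation, we find polynomials $q_j$ such that
\[
Z(x,y)=\sum_{j=1}^Nq_j(x)e^{ia_jx}.
\]
As $x\to\infty$, we have $F(x,y)\to0$ by Lemma \ref{lem:average}, and $\check\rho(x,y)\to0$ by the Riemann--Lebesgue lemma. So $Z(x,y)\to0$.

Suppose that some $q_j$ is nonzero. Let $d$ be the largest degree that occurs, and let $c_j$ be the coefficient of $x^d$ in $q_j$. Dividing by $x^d$, we see that $\sum_jc_je^{ia_jx}\to0$. This is impossible, since the mean square of this sum over $[0,R]$ tends to $\sum_j|c_j|^2>0$. Thus $Z(x,y)=0$ for $y\neq0$, and by continuity also for $y=0$.
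\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A compactly supported measure is determined by its moments, so (1) gives uniqueness.

(1) and (4). If $A$ has finite spectrum, let $d\nu=\rho\,da\,db$. By Lemma \ref{lem:rho}, this is a finite positive measure on $I_A\times I_B$. Comparing Taylor coefficients in Lemma \ref{lem:finite} and \eqref{eq:F} gives (1).

For general $A$, put $A_k=2^{-k}\lfloor2^kA\rfloor$ and $D_k=E_{A_k}(B)$, and let $\nu_k$ be the measure of the pair $(A_k,B)$. We have $\|A_k-A\|\leq2^{-k}$. Each $A_k$ is a function of $A_{k+1}$ and of $A$, so the algebras $\{A_k\}'\cap\M$ decrease to $\{A\}'\cap\M$. By martingale convergence, $\|D_k-D\|_2\to0$. Since $\|D_k\|\leq\|B\|$, it follows that
\[
\W_{n,m}(A_k,B)-\tau(A_k^nD_k^m)\longrightarrow G_{n,m}.
\]
Thus all moments of $\nu_k$ converge. The supports lie in the rectangles $I_{A_k}\times I_B$, which converge to $I_A\times I_B$. Hence $\nu_k$ converges weakly to a positive measure $\nu$ on $I_A\times I_B$ that satisfies (1).

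(2). For $f(t)=t^p$, this follows from (1), Lemma \ref{lem:low} and the identity
\[
m(m-1)\binom pm=p(p-1)\binom{p-2}{m-2}.
\]
The general case follows because polynomials are dense in $C^2$ of a compact interval.

(3). The mass of $\nu$ is $G_{0,2}/2=\|C\|_2^2/2$. By (2) with $(x,y)=(0,1)$ and Lemma \ref{lem:eta}, the second marginal of $\nu$ is $\eta(b)\,db$.

To find the first marginal, let $\omega$ be the joint spectral measure, at the vector $C$, of left and right multiplication by $A$ on $L^2(\M,\tau)$. The spectral projection of the diagonal of $\R^2$ is the projection onto the vectors commuting with $A$, namely $E_A$. Since $E_A(C)=0$, the diagonal is $\omega$-null. By (1) and Lemma \ref{lem:low},
\begin{equation}\label{eq:marginal}
\begin{split}
\int a^n\,d\nu&=\frac1{2(n+1)}\int\sum_{j=0}^ns^jt^{n-j}\,d\omega(s,t)\\
&=\frac12\int\Big(\frac1{t-s}\int_s^ta^n\,da\Big)d\omega(s,t).
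\end{split}
\end{equation}
So the first marginal is a mixture of uniform distributions on nondegenerate intervals, and is absolutely continuous.
\end{proof}

We can now prove Dinh's conjecture.

\begin{proof}[Proof of Theorem \ref{thm:dinh}]
The case $m\leq1$ is contained in Lemma \ref{lem:low}, so let $m\geq2$. Since $A$ and $B$ are positive, $\nu$ is supported in $[0,\infty)^2$. By Theorem \ref{thm:main}(3), it gives no mass to the axes. Hence $a^nb^{m-2}>0$ holds $\nu$-almost everywhere. By Theorem \ref{thm:main}(1), $G_{n,m}\geq0$, with equality exactly when $\nu=0$. By the formula for the mass, this means that $B=E_A(B)$, that is, $AB=BA$.
\end{proof}

The estimates for the gap come from the support and the second marginal of $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\kappa$ be the image of the measure $a^n\,d\nu(a,b)$ under $(a,b)\mapsto b$. It is a positive measure on $[\beta_0,\beta_1]$ of mass $G_{n,2}/2$, and
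\[
G_{n,m}=m(m-1)\int b^{m-2}\,d\kappa(b).
\]
This gives \eqref{eq:twosided}. For optimality, take $B=1+\varepsilon H$ with $H=H^*$ and $[A,H]\neq0$. Then $G_{n,2}>0$ for small $\varepsilon>0$, while $\beta_0,\beta_1\to1$ as $\varepsilon\to0$. So $G_{n,m}/G_{n,2}\to\binom m2$.

Now let $\|A\|\leq1$. For $b\geq0$ we have $\eta(b)\leq\tau((b-B)_+)\leq b$. Hence $d\kappa(b)\leq b\,db$ on $[0,\infty)$. Put $r=G_{n,2}^{1/2}$ and let $d\kappa_0=b\,db$ on $[0,r]$. The signed measure $\kappa-\kappa_0$ has mass zero, is nonpositive on $[0,r]$, and is nonnegative on $(r,\infty)$. Therefore
\[
\int b^{m-2}\,d(\kappa-\kappa_0)=\int(b^{m-2}-r^{m-2})\,d(\kappa-\kappa_0)\geq0.
\]
As $\int b^{m-2}\,d\kappa_0=r^m/m$, we obtain $G_{n,m}\geq(m-1)r^m$.

Finally, every term in the formula for $G_{n,2}$ in Lemma \ref{lem:low} is nonnegative. For $n\geq1$, keeping the terms $j=0$ and $j=n$ gives
\[
\begin{aligned}
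(n+1)G_{n,2}&\geq2\tau(A^nC^2)\\
&\geq2\tau(A^nC^2)-2\tau(A^{n/2}CA^{n/2}C)=\big\|[A^{n/2},C]\big\|_2^2.
\end{aligned}
\]
Since $[A^{n/2},C]=[A^{n/2},B]$, this proves \eqref{eq:stable}.
\end{proof}

\section{The BMV measure and partial pinchings}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Theorem \ref{thm:main}(2), with $f=\exp$ and $(x,y)=(-t,1)$, gives
\[
\tau(e^{B-tA})=\tau(e^De^{-tA})+\int e^{-ta}e^b\,d\nu(a,b).
\]
Let $w_0$ be the density of the first marginal of $\nu$. Since $\beta_0\leq b\leq\beta_1$ on the support of $\nu$, the first marginal of $e^b\,d\nu(a,b)$ has a density $w$ with $e^{\beta_0}w_0\leq w\leq e^{\beta_1}w_0$.

If $A=\sum_ia_iP_i$ has finite spectrum, the measure $\omega$ in \eqref{eq:marginal} consists of atoms of mass $\|P_iBP_j\|_2^2$ at the points $(a_i,a_j)$ with $i\neq j$. Thus $w_0$ is given by \eqref{eq:w0}.
\end{proof}

\begin{rem}
Let $\chi_A$ be the spectral measure of $A$. The function $\tau(e^De^{-tA})$ is the Laplace transform of the positive measure $\tau(e^D\chi_A(\cdot))$. So $\tau(e^{B-tA})$ is the Laplace transform of a positive measure, and the two measures have the same singular part.
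\end{rem}

One might expect Theorem \ref{thm:dinh} to be a case of monotonicity under every pinching that fixes $A$. There is no such monotonicity, even in dimension three.

\begin{prop}
There are positive $A,B\in M_3(\C)$ and a projection $P$ commuting with $A$ such that $B'=PBP+(1-P)B(1-P)$ satisfies
\[
\W_{1,3}(A,B)<\W_{1,3}(A,B').
\]
\end{prop}

\begin{proof}
Take $A={\rm diag}(1,0,0)$, $P={\rm diag}(1,1,0)$ and
\[
B=\begin{pmatrix}3&3&1\\3&6&-2\\1&-2&4\end{pmatrix}.
\]
The leading principal minors of $B$ are $3$, $9$ and $6$, so $B$ is positive. We have
\[
\W_{1,3}(A,B)=\tfrac13(B^3)_{11}=\tfrac{133}3
<\tfrac{135}3=\tfrac13\big((B')^3\big)_{11}=\W_{1,3}(A,B').\qedhere
\]
\end{proof}

\end{document}
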